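\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,bbm}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\VMO}{VMO}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Sch}{\mathbf{S}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbbm{1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}

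\title[Sharp Schatten criteria for Schr\"odinger operators]{Sharp Schatten class criteria for functions of Schr\"odinger operators with short and long range potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all functions $f$, compactly supported in $(0,\infty)$, such that $f(-\Delta+V)-f(-\Delta)$ lies in the Schatten class $\Sch_p$ for every bounded real potential $V=O(\abs{x}^{-\rho})$ on $\bbR^d$. This is done for all $0<p<\infty$, $\rho>0$ and $d\geq1$, except for $d=\rho=1$, where we show that the expected answer is false. In the range of exponents treated by Frank and Pushnitski, their sufficient condition is also necessary, as they conjectured. Outside that range three further classes of Besov type appear. We also give criteria for individual potentials, including those with a Coulomb tail.
\end{abstract}

\maketitle

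\section{Introduction and main results}

\subsection{Overview}

For $\rho>0$, let $\calV_\rho$ be the set of real measurable functions $V$ on $\bbR^d$, $d\geq1$, with
$$
\abs{V(x)}\leq C\jap{x}^{-\rho},\qquad \jap{x}=(1+\abs{x}^2)^{1/2},
$$
for some $C$. Given $V\in\calV_\rho$, consider in $L^2(\bbR^d)$ the operators
$$
H_0=-\Delta,\qquad H_1=-\Delta+V,\qquad D(f)=f(H_1)-f(H_0).
$$
Here $f$ is \emph{admissible}: a Borel function $\bbR\to\bbC$ which is square integrable and has compact support in $(0,\infty)$. We write $\calB$, $\Sch_\infty$ and $\Sch_p$ for the bounded operators, the compact operators and the Schatten classes.

Frank and Pushnitski \cite[Theorems 1.1 and 1.2]{FP} proved that for $\rho>1$
\begin{gather}
f\in\BMO(\bbR)\ \Rightarrow\ D(f)\in\calB,\qquad
f\in\VMO(\bbR)\ \Rightarrow\ D(f)\in\Sch_\infty,
\label{a1}
\\
f\in B^{1/p}_{p,p}(\bbR)\ \Rightarrow\ D(f)\in\Sch_p,
\qquad\text{provided that}\quad p>\max\Bigl\{\frac d\rho,\frac{d-1}{\rho-1}\Bigr\}.
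\label{a2}
\end{gather}
They conjectured \cite[Section 1.6]{FP} that these conditions on $f$ and $\rho$ cannot be improved. Their results do not cover smaller values of $p$, or long range potentials ($\rho\leq1$).

In this paper we confirm the conjecture and find necessary and sufficient conditions on $f$ in the remaining ranges, with the one exception $d=\rho=1$.

\subsection{Schatten class membership of $D(f)$}

Let
$$
\omega_p(f,h)=\sup_{\abs{t}\leq h}\norm{f(\cdot+t)-f}_{L^p(\bbR)}.
$$

\begin{theorem}\label{thm.1}
Let $d\geq1$, $\rho>0$, $(d,\rho)\neq(1,1)$ and $0<p<\infty$. Let $f$ be admissible, and continuous if $\rho\leq1$. Then $D(f)\in\Sch_p$ for all $V\in\calV_\rho$ if and only if the following holds.
\begin{enumerate}[\rm (i)]
\item
For $p\leq d/\rho$: $f=0$ almost everywhere.
\item
For $p>d/\rho$ and $\rho\leq1$: $f\in B^{s}_{p,p}(\bbR)$ with $s=\dfrac{d}{\rho p}$.
\item
For $p>d/\rho$, $\rho>1$ and $p<\dfrac{d-1}{\rho-1}$: $f\in B^{s}_{p,p}(\bbR)$ with $s=\dfrac dp-\rho+1$.
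\item
For $p>d/\rho$, $\rho>1$ and $p=\dfrac{d-1}{\rho-1}$:
$\displaystyle\int_0^1\omega_p(f,h)^p\log\frac2h\ \frac{dh}{h^2}<\infty$.
\item
For $p>d/\rho$, $\rho>1$ and $p>\dfrac{d-1}{\rho-1}$: $f\in B^{1/p}_{p,p}(\bbR)$.
\end{enumerate}
\end{theorem}

The sufficiency in (v) is \eqref{a2}; the other implications are proved below. No regularity of $V$ is required in (ii), although $H_1$ may then have positive eigenvalues. Because of such eigenvalues, the values of $f$ on null sets matter. The continuity assumption only selects a representative: it is not used in the proof of necessity, and $1/p<s<1$ in (ii) and (iii).

For example, let $f(\lambda)=\phi(\lambda)(\mu-\lambda)_+^\alpha$, where $\alpha>0$, $\phi\in C_0^\infty(0,\infty)$ and $\phi(\mu)\neq0$. The criterion is satisfied exactly when $p>d/\rho$ and
$$
p>\frac{d-1}{\rho-1+\alpha}\quad(\rho\geq1),
\qquad\qquad
p>\frac{d-\rho}{\rho\alpha}\quad(\rho\leq1).
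$$
The threshold stays bounded as $\rho\to1$, whereas the one in \eqref{a2} tends to infinity if $d\geq2$.

\subsection{Boundedness, compactness and the exponent $\rho=1$}

\begin{theorem}\label{thm.2}
Let $d\geq1$.
\begin{enumerate}[\rm (i)]
\item
Let $\rho>1$ and let $f$ be admissible. Then $D(f)$ is bounded (resp.\ compact) for all $V\in\calV_\rho$ if and only if $f\in\BMO(\bbR)$ (resp.\ $f\in\VMO(\bbR)$).
\item
There exist $V\in\calV_1$ and admissible functions $f,g\in\bigcap_{p>1}B^{1/p}_{p,p}(\bbR)\subset\VMO(\bbR)$ such that $D(f)$ is unbounded, $g$ is continuous, and $D(g)\notin\Sch_p$ for every $p<\infty$.
\item
Let $d=1$, let $f$ be admissible and continuous, and consider the property that $D(f)\in\Sch_p$ for all $V\in\calV_1$. For $p\leq1$ it holds only for $f=0$. For $1<p<\infty$, the condition $f\in B^{1/p}_{p,p}(\bbR)$ is necessary but not sufficient, while $f\in B^s_{p,p}(\bbR)$ with any $s>1/p$ is sufficient.
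\end{enumerate}
\end{theorem}

Thus the assumption $\rho>1$ in \eqref{a1} is sharp, and Theorem~\ref{thm.1} would be false for $d=\rho=1$. In this case we find the critical smoothness, but we do not identify the exact class of functions.

\subsection{Individual potentials}

For $\rho>1$, let $S(\lambda)$ be the scattering matrix of the pair $H_0$, $H_1$.

\begin{theorem}\label{thm.3}
Fix $V\in\calV_\rho$ and an admissible $f$.
\begin{enumerate}[\rm (i)]
\item
If $\rho>1$ and $S(\lambda)\neq I$ for all $\lambda\in\supp f$, then the three implications in \eqref{a1}, \eqref{a2} are equivalences.
\item
Let $1<\rho<d$, and let $V$ or $-V$ be at least $c\abs{x}^{-\rho}$ for large $\abs{x}$, with $c>0$. Then for every $0<p<\infty$, the inclusion $D(f)\in\Sch_p$ is equivalent to the condition on $f$ in Theorem~\ref{thm.1}.
\item
Let $2\leq d<p<\infty$, let $V(x)=c/\abs{x}$ for large $\abs{x}$, with $c\neq0$, and let $f$ be continuous. Then $D(f)\in\Sch_p$ if and only if $f\in B^{d/p}_{p,p}(\bbR)$.
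\end{enumerate}
\end{theorem}

For instance, if $V=\jap{x}^{-2}$ in $\bbR^3$, then $D(f)$ is Hilbert--Schmidt if and only if $\int\abs{\wh f(t)}^2\abs{t}\log(2+\abs{t})\,dt<\infty$.

\subsection{Discussion}

The implication \eqref{a2} was obtained for $p=1$ in \cite{FP0}, and in general from the theory of $\Sch_p$-valued Kato smoothness of \cite{FP1}. In the ranges (ii)--(iv) of Theorem~\ref{thm.1}, the earlier results known to us are those valid for arbitrary pairs of operators \cite{AP,PS,So}. In particular, Aleksandrov and Peller \cite{AP} showed that $A-B\in\Sch_q$, $q>1$, implies $f(A)-f(B)\in\Sch_{q/\alpha}$ for $f$ H\"older continuous of order $\alpha<1$. Applied to powers of the resolvents, this gives $D(f)\in\Sch_p$ in these ranges when $\alpha>d/(\rho p)$. Theorem~\ref{thm.1} measures smoothness in $L^p$ instead of $L^\infty$ and includes the endpoint. For $\rho>1$ it also lowers the order of smoothness.

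The relation between $D(f)$, Hankel operators and the scattering matrix comes from the work of Pushnitski and Yafaev on functions with jumps and their regularisations \cite{Pu1,Pu2,PY}. The conjecture in \cite{FP} was based on \cite{Pu2}. As in \cite{FP}, we do not study the behaviour of $f$ at zero or at infinity.

\subsection{Some ideas of the proof}

Following \cite{FP0}, we use Dyn'kin's pseudoanalytic extension \cite{Dy} to write $D(f)$ as an integral of resolvents. Taking the $\Sch_p$ norm under the integral sign loses too much for $p>1$. Instead we dominate the whole integral by one positive operator. For $\rho>1$ this operator is estimated separately for each angular momentum $\nu$. The cases (iii), (iv) and (v) correspond to the power growth, logarithmic growth and boundedness of $\sum_{\nu\leq1/h}\nu^{d-2-(\rho-1)p}$ as $h\to0$. For $\rho\leq1$ the limiting absorption principle may fail. We replace it by a bound on the density of states in the region $\abs{x}\leq L$, at the energy resolution $L^{-\rho}$.

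For the lower bounds with $\rho>1$, we observe that the matrix elements of $D(f)$ in the eigenfunction expansions are Schur products of the divided difference of $f$ with a kernel that can be inverted locally. The device of inverting a Schur multiplier locally is familiar from the theory of paracommutators \cite{JP}. For $\rho\leq1$, and for $p\leq d/\rho$, we test the identity $[f(H_0),V]=[H_1,D(f)]$ on wave packets, in the spirit of \cite{RS}. Theorem~\ref{thm.2}(ii) uses potentials of the Wigner--von Neumann type \cite{NW}.

\subsection{The structure of the paper}

Section~\ref{sec.b} collects the tools. The upper bounds are proved in Sections~\ref{sec.c} and \ref{sec.d}, and the lower bounds in Sections~\ref{sec.e} and \ref{sec.f}. The three theorems are deduced in Section~\ref{sec.g}.

\section{Preliminaries}\label{sec.b}

\subsection{Conventions}

We write $R_j(z)=(H_j-z)^{-1}$ and $z=\lambda+iy$, and $dA$ is the area measure on $\bbC$. The $\Sch_p$ (quasi)norm is $\norm{\cdot}_p$. The Fourier transform is unitary. As in \cite{FP}, we say that $D(f)$ belongs to a class of bounded operators if this class contains an operator $X$ with
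\begin{equation}
(Xu,v)=(u,\overline f(H_1)v)-(f(H_0)u,v),\quad u\in\Dom f(H_0),\ v\in\Dom f(H_1).
\label{b0}
\end{equation}
In this case the two domains coincide, $f(H_1)=f(H_0)+X$, and $X^*=D(\overline f)$.

Given $f$, we fix compact intervals with $\supp f\subset\Lambda_0\subset\Lambda_1\subset\Lambda\subset(0,\infty)$, each set lying in the interior of the next. Constants may depend on these intervals, on $V$ and on the exponents.

\subsection{Besov classes}

See \cite{Tr} for background. For $1<p<\infty$ and $\kappa\geq0$, put
$$
N_{p,\kappa}(f)^p=\int_0^1\omega_p(f,h)^pw_\kappa(h)\frac{dh}{h^2},
\qquad
w_\kappa(h)=\begin{cases}h^{-\kappa},&\kappa>0,\\ \log(2/h),&\kappa=0.\end{cases}
$$
Write $\Delta_hf=f(\cdot+h)-f$. The triangle inequality gives
$\omega_p(f,h)^p\leq Ch^{-1}\int_0^h\norm{\Delta_tf}_{L^p}^pdt$.
Since $w_\kappa$ decreases, replacing $\omega_p(f,h)$ by $\norm{\Delta_hf}_{L^p}$ therefore gives an equivalent functional. By telescoping,
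\begin{equation}
h\norm{f}_{L^p}\leq C\norm{\Delta_hf}_{L^p},\qquad 0<h\leq1,\quad \supp f\subset\Lambda.
\label{b1}
\end{equation}
Let $f$ be admissible and $s=(1+\kappa)/p$. If $1/p<s<1$, then $N_{p,\kappa}(f)<\infty$ means that $f\in B^s_{p,p}$. If $s\geq1$, it means that $f=0$, by \eqref{b1}. In all cases it implies that $f\in B^{1/p}_{p,p}\subset\VMO$.

We need the following simple version of Dyn'kin's representation \cite{Dy}.

\begin{lemma}\label{lma.b1}
Let $f\in C_0^\infty(\bbR)$, $\supp f\subset\Lambda_0$. Let $k=1$, or let $k=2$ and $\int f=0$. There is a function $\Phi(z)=O(\abs{y})$, supported in $\Lambda_1\times[-1,1]$, such that
\begin{equation}
D(f)=\int_\bbC\Phi(z)\bigl(R_1(z)^k-R_0(z)^k\bigr)dA(z)
\label{b2}
\end{equation}
in the weak sense. The functions $F(z)=\abs{\Phi(z)}+\abs{\Phi(\overline z)}$ and $F_y=F(\cdot+iy)$ satisfy
\begin{equation}
\norm{F_y}_{L^p}\leq C\abs{y}^{k-2}\omega_p(f,\abs{y}),\qquad 1<p<\infty,
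\label{b3}
\end{equation}
with $C$ independent of $f$.
\end{lemma}

\begin{proof}
Take $\eta\in C_0^\infty(-1,1)$ with $\int\eta\,dt=1$ and $\int t\eta\,dt=i$. Then $\zeta(t)=(1+it)\eta(t)$ has integral zero. Let $g=f$ if $k=1$, and let $g$ be the compactly supported primitive of $f$ if $k=2$. Put $\widetilde g(z)=\theta(y)\int g(\lambda+yt)\eta(t)dt$, where $\theta\in C_0^\infty(\bbR)$ has small support and equals $1$ near $0$. Then
$$
2\overline\partial\widetilde g(z)=\theta(y)\int g'(\lambda+yt)\zeta(t)dt+i\theta'(y)\int g(\lambda+yt)\eta(t)dt=O(\abs{y}).
$$
The first integral equals $-y^{-1}\int\Delta_{yt}f(\lambda)\zeta'(t)dt$ if $k=1$, and $\int\Delta_{yt}f(\lambda)\zeta(t)dt$ if $k=2$. The second term vanishes for small $y$ and is controlled by \eqref{b1}. This gives \eqref{b3} for $\Phi=(-1)^{k-1}\pi^{-1}\overline\partial\widetilde g$. The Cauchy--Green formula, differentiated once if $k=2$, gives $f(t)=\int\Phi(z)(t-z)^{-k}dA(z)$ for real $t$. Since $\sup_t\int\abs{\Phi(z)}\abs{t-z}^{-k}dA(z)<\infty$, both the differentiation and \eqref{b2} are justified by Fubini's theorem.
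\end{proof}

\subsection{Schatten classes}

Let $M\geq0$ be bounded. Then
\begin{equation}
\abs{(Xu,v)}^2\leq(Mu,u)(Mv,v)\ \text{ for all }u,v
\quad\Rightarrow\quad\norm{X}_p\leq\norm{M}_p,
\label{b4}
\end{equation}
since $X=M^{1/2}BM^{1/2}$ with $\norm{B}\leq1$. Also, for an orthogonal projection $P$,
\begin{equation}
M\leq2PMP+2P^\perp MP^\perp.
\label{b5}
\end{equation}
The Kato--Seiler--Simon inequality states that $\norm{g(x)h(-i\nabla)}_q\leq C\norm{g}_{L^q}\norm{h}_{L^q}$ for $q\geq2$. The Birman--Solomyak inequality is the same bound for $1\leq q\leq2$, with the lattice norm $\ell^q(L^2)$ in place of $L^q$; see \cite[Chapter 4]{Si}.

Let $Q_n=n+[0,1)^d$, $n\in\bbZ^d$. For a bounded interval $I$ and $1\leq p<\infty$,
\begin{equation}
\norm{g\1_I(H_1)}_p^p\leq C\sum_n\sup_{Q_n}\abs{g}^p.
\label{b6}
\end{equation}
Indeed, $V$ is bounded, so the kernel of $e^{-H_1}$ has a Gaussian bound. Hence $\1_{Q_n}e^{-H_1}\jap{x-n}^d$ and $\jap{x-n}^{-d}e^{-H_1}$ are Hilbert--Schmidt uniformly in $n$. This gives the case $p=1$, and the others follow by interpolation with the operator norm bound.

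\begin{lemma}\label{lma.b2}
Let $V\in\calV_\rho$, $p\geq1$, $p>d/\rho$ and $\phi\in C_0^\infty(\bbR)$. Then $D(\phi)\in\Sch_p$, and $D(\phi)f(H_0)\in\Sch_p$ for every admissible $f\in L^p$.
\end{lemma}

\begin{proof}
Fourier inversion and the formula $e^{itH_1}-e^{itH_0}=i\int_0^te^{i(t-r)H_1}Ve^{irH_0}dr$ give
$$
\norm{D(\phi)f(H_0)}_p\leq C_\phi\norm{Vf(H_0)}_p,
\qquad
\norm{f(H_1)D(\phi)}_p\leq C_\phi\norm{f(H_1)V}_p.
$$
The second claim now follows from the two inequalities for $g(x)h(-i\nabla)$. For the first, take $\phi_1\in C_0^\infty(\bbR)$ with $\phi_1\phi=\phi$, write $D(\phi)=\phi_1(H_1)D(\phi)+D(\phi_1)\phi(H_0)$, and use \eqref{b6}.
\end{proof}

\subsection{Eigenfunction expansions}\label{sec.b4}

Let $\rho>1$, $V\in\calV_\rho$ and $\sigma>1/2$. The following facts are standard; see \cite[Chapters 1 and 6]{Ya}. The operators $\jap{x}^{-\sigma}R_j(z)\jap{x}^{-\sigma}$ are norm continuous in $z$ up to either side of $(0,\infty)$; this is the limiting absorption principle (LAP). Define
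$$
(\Gamma_0(\lambda)u)(\vartheta)=2^{-1/2}\lambda^{(d-2)/4}\wh u(\sqrt\lambda\vartheta),
\qquad
\Gamma_1(\lambda)=\Gamma_0(\lambda)(I-VR_1(\lambda+i0)).
$$
The operators $\Gamma_j(\lambda)\jap{x}^{-\sigma}:L^2(\bbR^d)\to L^2(\bbS^{d-1})$ are bounded and norm continuous in $\lambda>0$. The formula $(\calF_ju)(\lambda)=\Gamma_j(\lambda)u$ defines an operator into $L^2(\bbR_+;L^2(\bbS^{d-1}))$ with $\calF_j\calF_j^*=I$, $\calF_j^*\calF_j=\1_{(0,\infty)}(H_j)$ and $\calF_jH_j=\lambda\calF_j$. Finally,
\begin{equation}
S(\lambda)=I-2\pi i\,\Gamma_1(\lambda)V\Gamma_0(\lambda)^*.
\label{b7}
\end{equation}

Let $\{Y_n\}$ be an orthonormal basis of spherical harmonics, ordered by their degrees $\ell_n$, and let $\nu_n=\ell_n+1$. For $d\geq2$, the number of $n$ with $\nu_n=\nu$ is comparable to $\nu^{d-2}$. For $u\in L^2(\bbR^d)$ put $u_n(\lambda)=((\calF_0u)(\lambda),Y_n)$, extended by zero to $\lambda\leq0$.

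\begin{lemma}\label{lma.b3}
For real $\phi\in C_0^\infty(0,\infty)$ and $\sigma\geq0$,
\begin{gather}
\sum_n\int_\bbR(\nu_n^2+t^2)^{\sigma}\abs{\wh{\phi u_n}(t)}^2dt\leq C\norm{\jap{x}^\sigma u}^2,
\label{b8}
\\
\norm{\jap{x}^{-\sigma}\phi(H_0)u}^2\leq C\sum_n\int_\bbR(\nu_n^2+t^2)^{-\sigma}\abs{\wh{u_n}(t)}^2dt.
\label{b9}
\end{gather}
\end{lemma}

\begin{proof}
For an even integer $\sigma$, the left side of \eqref{b8} is comparable to $\norm{(1-\partial_\lambda^2-\Delta_{\bbS^{d-1}})^{\sigma/2}\phi\calF_0u}^2$. By the chain rule, this is bounded by a constant times the squared Sobolev norm of $\wh u$ of order $\sigma$. Complex interpolation gives \eqref{b8} for all $\sigma\geq0$, and \eqref{b9} is the dual estimate.
\end{proof}

\section{Upper bounds: short range potentials}\label{sec.c}

\subsection{A one-dimensional model}

Let $\rho>1$ and $\nu\geq1$, and put $v(t)=(\nu^2+t^2)^{-\rho/2}$. Let $F(z)=O(\abs{y})$ be nonnegative and compactly supported. Define $M_\nu\geq0$ in $L^2(\bbR)$ by
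$$
(M_\nu g,g)=\int_\bbC F(z)\int_\bbR v(t)\abs{\wh{g_z}(t)}^2dt\,dA(z),
\qquad g_z(\mu)=\frac{g(\mu)}{\mu-z}.
$$

\begin{lemma}\label{lma.c1}
For $1<p<\infty$ and $\eps>0$ there is $C$, independent of $\nu$ and $F$, such that
$$
\norm{M_\nu}_p^p\leq
C\nu^{(1-\rho)p}\int_{\abs{y}\leq1/\nu}\norm{F_y}_{L^p}^p\abs{y}^{p-2}dy
+C\nu^{1-\rho p+\eps}\int_{\abs{y}>1/\nu}\norm{F_y}_{L^p}^p\abs{y}^{\eps-1}dy.
$$
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $T$ be the operator with the form $\int F(z)\abs{\int g_z\,d\mu}^2dA(z)$. We claim that
\begin{equation}
\norm{T}_p^p\leq C\int F^p\abs{y}^{p-2}dA.
\label{c1}
\end{equation}
This is a version of Luecking's estimate for Toeplitz operators \cite{Lu}; here is a proof. By symmetry we may assume that $F$ is supported in $y\geq0$. For $y>0$ we have $\int g_z\,d\mu=i\sqrt{2\pi}\int_0^\infty e^{itz}\wh g(t)dt$. Fix $\beta>0$ with $2\beta(p-1)<1$. For $0\leq\operatorname{Re}\zeta\leq1$, consider the operator from $L^2(\bbR_+)$ to $L^2(\{F>0\},dA)$ with the kernel
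$$
y^{-1/2}(yF(z))^{p\zeta/2}(yt)^{\beta(1-p\zeta)}e^{itz}.
$$
For $\operatorname{Re}\zeta=0$, Plancherel's theorem in $\lambda$ bounds its squared norm by $2\pi\int_0^\infty r^{2\beta-1}e^{-2r}dr$. For $\operatorname{Re}\zeta=1$, its squared Hilbert--Schmidt norm is $C\int F^py^{p-2}dA$. At $\zeta=1/p$ the kernel is $F(z)^{1/2}e^{itz}$. Complex interpolation bounds the $\Sch_{2p}$ norm of this operator and gives \eqref{c1}.

\emph{Step 2.} Split $F$ into its parts on $\abs{y}\leq1/\nu$ and $\abs{y}>1/\nu$. For the first part we use
$M_\nu=(2\pi)^{-1}\int v(t)e^{it\mu}Te^{-it\mu}dt$, the bound \eqref{c1}, and $\norm{v}_{L^1}=C\nu^{1-\rho}$. This gives the first term.

For the second part write $M_\nu=\int M_{\nu,y}dy$, where $M_{\nu,y}$ is the integral over $\lambda$ with $y$ fixed. It depends bilinearly on $F_y$ and $v$. Since $\int\abs{\mu-z}^{-2}d\lambda=\int\abs{\mu-z}^{-2}d\mu=\pi/\abs{y}$, for arbitrary $F_y$ and $v$ we have
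$$
\norm{M_{\nu,y}}\leq\pi\abs{y}^{-1}\norm{F_y}_{L^\infty}\norm{v}_{L^\infty},
\qquad
\norm{M_{\nu,y}}_1\leq(2\abs{y})^{-1}\norm{F_y}_{L^1}\norm{v}_{L^1}.
$$
By bilinear interpolation, $\norm{M_{\nu,y}}_p\leq C\abs{y}^{-1}\norm{F_y}_{L^p}\nu^{1/p-\rho}$. It remains to integrate over $\abs{y}>1/\nu$ and apply H\"older's inequality with respect to $dy/\abs{y}$, with the weight $(\nu\abs{y})^{\eps/p}$.
\end{proof}

\subsection{The estimate for $D(f)$}

\begin{proposition}\label{prp.c2}
Let $\rho>1$, $p>d/\rho$ and $\kappa:=d-1-(\rho-1)p\geq0$. If $V\in\calV_\rho$, $f$ is admissible and $N_{p,\kappa}(f)<\infty$, then $D(f)\in\Sch_p$.
\end{proposition}

\begin{proof}
The hypotheses imply that $d\geq2$ and $p>1$. Take a real $\phi\in C_0^\infty(0,\infty)$ equal to $1$ on $\Lambda$, and put $\phi_0=\phi(H_0)$ and $G=\jap{x}^{-\rho/2}$.

\emph{Step 1. Smooth $f$.} Apply Lemma~\ref{lma.b1} with $k=1$. The identity $R_1-R_0=-R_0(V-VR_1V)R_0$ and the LAP give, for $z\in\supp\Phi$,
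$$
\abs{((R_1(z)-R_0(z))u,v)}\leq C\norm{GR_0(z)u}\norm{GR_0(\overline z)v}.
$$
By the Cauchy--Schwarz inequality and \eqref{b4}, $\norm{\phi_0D(f)\phi_0}_p\leq C\norm{M}_p$, where
$$
(Mu,u)=\int F(z)\norm{G\phi_0R_0(z)u}^2dA(z)\leq C\sum_n(M_{\nu_n}u_n,u_n).
$$
Here we applied \eqref{b9} to $R_0(z)u$. The map $u\mapsto\{u_n\}$ is an isometry, so $\norm{M}_p^p\leq C\sum_n\norm{M_{\nu_n}}_p^p$. For $0<h\leq1$ and $0<\eps<\rho p-d$,
\begin{equation}
\sum_{\nu_n\leq1/h}\nu_n^{(1-\rho)p}\asymp w_\kappa(h),
\qquad
h^{\eps-1}\sum_{\nu_n>1/h}\nu_n^{1-\rho p+\eps}\leq Ch^{\rho p-d-1}=Ch^{p-2-\kappa}.
\label{c2}
\end{equation}
Lemma~\ref{lma.c1} and \eqref{b3} now give
\begin{equation}
\norm{\phi_0D(f)\phi_0}_p^p\leq C\int_{-1}^1\norm{F_y}_{L^p}^p\abs{y}^{p-2}w_\kappa(\abs{y})dy\leq CN_{p,\kappa}(f)^p.
\label{c3}
\end{equation}

\emph{Step 2. General $f$.} The operator $X=D(f)$ is bounded by \eqref{a1}. The mollifications $f_\delta$ of $f$ converge to $f$ in $L^2$, and $N_{p,\kappa}(f_\delta)\leq N_{p,\kappa}(f)$. The spectral measures of a Schwartz function with respect to $H_0$ and $H_1$ have bounded densities on $\Lambda$. Hence $(D(f_\delta)\phi_0u,\phi_0v)\to(X\phi_0u,\phi_0v)$ for Schwartz functions $u$, $v$. By \eqref{c3} and the weak lower semicontinuity of the norm, $\phi_0X\phi_0\in\Sch_p$.

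Finally, on $\Dom f(H_0)$ we have
$$
(I-\phi_0)X=(I-\phi_0)f(H_1)=D(\phi)f(H_1)=D(\phi)f(H_0)+D(\phi)X,
$$
which is in $\Sch_p$ by Lemma~\ref{lma.b2}. The same argument for $\overline f$ gives $X(I-\phi_0)\in\Sch_p$.
\end{proof}

\section{Upper bounds: long range potentials}\label{sec.d}

In this section $0<\rho\leq1$, $\rho<d$ and $V\in\calV_\rho$. Fix a real $\theta\in C_0^\infty(\bbR^d)$ equal to $1$ for $\abs{x}\leq1$ and to $0$ for $\abs{x}\geq2$, and put $\theta_L=\theta(\cdot/L)$. Then
\begin{equation}
(H_0-z)(1-\theta_L)=(1-\theta_L)(H_1-z)-U_L,
\label{d1}
\end{equation}
where $U_Lu=((1-\theta_L)V+\Delta\theta_L)u-2\operatorname{div}(u\nabla\theta_L)$. Since $\rho\leq1$,
\begin{equation}
\abs{(1-\theta_L)V}+\abs{\nabla\theta_L}+\abs{\Delta\theta_L}\leq CL^{-\rho}\jap{x/L}^{-\rho},\qquad L\geq1.
\label{d2}
\end{equation}

\subsection{Two substitutes for the LAP}

\begin{lemma}\label{lma.d1}
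For all intervals $I\subset\Lambda$ and all $L\geq1$,
$$
\norm{\1_{\{\abs{x}\leq L\}}\1_I(H_1)}_2^2\leq CL^d(\abs{I}+L^{-\rho}).
$$
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator of $\{2L\leq\abs{x}\leq4L\}$ and let $y=L^{-\rho}$. Suppose first that $\abs{I}\leq y$. Put $P=\1_I(H_1)$ and $z=\lambda+iy$ with $\lambda\in I$. Since $\norm{\nabla P}\leq C$, the operator $T=(H_0-z)(1-\theta_L)P$ satisfies $\norm{T}\leq Cy$ by \eqref{d1} and \eqref{d2}. With $E=1+\max\Lambda$, write
$$
\chi P=\chi R_0(z)T=Z'+Z'',\qquad Z'=\chi R_0(z)\1_{[0,E]}(H_0)T.
$$
Then $\norm{Z''}\leq Cy$ and
$$
\norm{Z'}_2^2\leq Cy^2L^d\int_{\abs{\xi}^2\leq E}\bigl\lvert\abs{\xi}^2-z\bigr\rvert^{-2}d\xi\leq CL^dy.
$$
Also $\norm{\chi P}_1\leq CL^d$ by \eqref{b6}. From
$\norm{\chi P}_2^2\leq\norm{\chi P}_2\norm{Z'}_2+\norm{\chi P}_1\norm{Z''}$
we obtain $\norm{\chi P}_2^2\leq CL^dy$.

Subdividing a general interval $I$, we get $\norm{\chi\1_I(H_1)}_2^2\leq C(L^d\abs{I}+L^{d-\rho})$. Now sum over dyadic shells, using $\rho<d$, and use \eqref{b6} for the ball $\abs{x}\leq2$.
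\end{proof}

\begin{lemma}\label{lma.d2}
Let $\lambda\in\Lambda$, $0<\abs{y}\leq1$, $L=\abs{y}^{-1/\rho}$ and $W_y=\jap{x/L}^{-\rho/2}$. Then
$$
\abs{((R_1(z)^2-R_0(z)^2)u,v)}\leq C\sum_{j,k=0}^1\norm{W_yR_j(z)u}\norm{W_yR_k(\overline z)v}.
$$
\end{lemma}

\begin{proof}
Let $m(\xi)$ be $(\abs{\xi}^2-z)^{-1}$ or $\xi_j(\abs{\xi}^2-z)^{-1}$. Then $\abs{m}\leq C/\abs{y}$ and $L^{-1}\abs{\nabla m}\leq C/(Ly^2)\leq C/\abs{y}$. So
$\norm{\jap{x/L}^{\sigma}m(-i\nabla)\jap{x/L}^{-\sigma}}\leq C/\abs{y}$
for $\sigma=0,1$, and by interpolation for $\sigma=\rho/2$. Together with \eqref{d2}, this shows that
$$
A_1(z):=\theta_L-R_0(z)U_L=W_yBW_y,\qquad\norm{B}\leq C.
$$
The same is true for the operator $A_0(z)$ defined with $V=0$. By \eqref{d1}, $R_j=R_0(1-\theta_L)+A_jR_j$ for $j=0,1$. Subtracting these identities, and taking adjoints at the point $\overline z$, we get
$$
R_1-R_0=A_1R_1-A_0R_0=R_1A_1'-R_0A_0',\qquad A_j'=A_j(\overline z)^*.
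$$
Therefore
\begin{align*}
R_1^2-R_0^2&=R_1(R_1-R_0)+(R_1-R_0)R_0\\
&=R_1A_1R_1+R_1(A_1'-A_0)R_0-R_0A_0'R_0,
\end{align*}
and the claim follows.
\end{proof}

\subsection{Summation over scales}

The next lemma is an operator version of Hardy's inequality. Its proof is the Marcinkiewicz splitting argument.

\begin{lemma}\label{lma.d3}
Let $H$ be self-adjoint. For $j\geq0$, let $\mu_j$ be measures on $\bbR$ and let $a_j\geq0$ be Borel functions with $\sum_ja_j$ bounded. Suppose that the operators $M_j$ satisfy
$$
0\leq M_j\leq a_j(H),\qquad\Tr\bigl(\1_E(H)M_j\1_E(H)\bigr)\leq\int_Ea_jd\mu_j
$$
for all Borel sets $E$. Put $b_j=\sum_{i\geq j}a_i$. Then for $1<p<\infty$,
$$
\Bigl\lVert\sum_jM_j\Bigr\rVert_p^p\leq C_p\sum_j\int b_j^p\,d\mu_j.
$$
\end{lemma}

\begin{proof}
For $\tau>0$ put $P_j=\1_{\{b_j>\tau\}}(H)$. Since $b_j$ decreases in $j$, we have $\sum_ja_j\1_{\{b_j\leq\tau\}}\leq\tau$ pointwise. By \eqref{b5},
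$\sum_jM_j\leq2\tau+2\sum_jP_jM_jP_j$.
So the spectral subspace of $\sum_jM_j$ for $(4\tau,\infty)$ has dimension at most $\tau^{-1}\sum_j\int_{\{b_j>\tau\}}a_jd\mu_j$. Integrating against $4^pp\tau^{p-1}d\tau$ gives the bound $C_p\sum_j\int a_jb_j^{p-1}d\mu_j$, and $a_j\leq b_j$.
\end{proof}

\begin{proposition}\label{prp.d4}
Let $p>d/\rho$ and $s=d/(\rho p)$. If $f\in B^s_{p,p}(\bbR)$ is admissible and continuous, then $D(f)\in\Sch_p$.
\end{proposition}

\begin{proof}
Note that $p>d$ and $1/p<s<1$. Write $N(f)=N_{p,sp-1}(f)$. By Lemma~\ref{lma.b2} we may subtract a smooth function and assume that $\int f=0$. Mollifications of $f$ converge uniformly and do not increase $N(f)$. So it suffices to prove $\norm{D(f)}_p\leq CN(f)$ for smooth $f$ with $\int f=0$.

By Lemma~\ref{lma.b1} with $k=2$, Lemma~\ref{lma.d2} and \eqref{b4}, we need to show that
$$
M=\int F(z)R_1(z)^*W_y^2R_1(z)dA(z)
$$
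satisfies $\norm{M}_p\leq CN(f)$. (The corresponding operator with $R_0$ is the case $V=0$.) We use \eqref{b5} with $P=\1_\Lambda(H_1)$.

\emph{The term $P^\perp MP^\perp$.} On $\supp F$ we have $\norm{(H_0+1)R_1(z)P^\perp}\leq C$. Since $\rho p>d$ and $4p>d$, the Kato--Seiler--Simon inequality gives $\norm{W_y(H_0+1)^{-1}}_{2p}^2\leq C\abs{y}^{-s}$. By \eqref{b3} and \eqref{b1},
$$
\norm{P^\perp MP^\perp}_p\leq C\int_{-1}^1\norm{F_y}_{L^1}\abs{y}^{-s}dy\leq C\norm{f}_{L^p}\leq CN(f).
$$

\emph{The term $PMP$.} Let $\Pi_j=\{z:2^{-j-1}<\abs{y}\leq2^{-j}\}$, and let $\chi_k$ be the indicator of the ball $\abs{x}\leq2^{k/\rho}$. On $\Pi_j$ we have $W_y^2\leq C\sum_{m\geq0}2^{-m}\chi_{j+m}$. Hence
$$
PMP\leq C\sum_{m\geq0}2^{-m}\sum_{j\geq0}M_{j,m},
\qquad
M_{j,m}=\int_{\Pi_j}F(z)PR_1(z)^*\chi_{j+m}R_1(z)P\,dA(z).
$$
Put
$$
a_j(t)=\int_{\Pi_j}\frac{F(z)}{\abs{t-z}^2}dA(z),
\qquad
\mu_k(E)=\norm{\chi_k\1_{E\cap\Lambda}(H_1)}_2^2.
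$$
For fixed $m$, the operators $M_{j,m}$ satisfy the hypotheses of Lemma~\ref{lma.d3} with the functions $a_j$ and the measures $\mu_{j+m}$. Young's inequality and \eqref{b3} give $\norm{a_j}_{L^p}\leq C\omega_p(f,2^{-j})$. So the numbers $\gamma_j=2^{js}\norm{a_j}_{L^p}$ satisfy $\norm{\gamma}_{\ell^p}\leq CN(f)$.

We have $a_i(t)\leq Ca_i(t')$ for $\abs{t-t'}\leq2^{-i}$. Applying Lemma~\ref{lma.d1} to intervals of length $2^{-i}$, we obtain
$$
\int a_i^p\,d\mu_k\leq C2^{ksp}(1+2^{i-k})\norm{a_i}_{L^p}^p.
$$
By Minkowski's inequality,
$$
\norm{b_j}_{L^p(\mu_{j+m})}\leq C2^{ms}\sum_{i\geq j}2^{-(i-j)(s-1/p)}\gamma_i.
$$
Since $s>1/p$, Lemma~\ref{lma.d3} and Young's inequality for sequences give $\norm{\sum_jM_{j,m}}_p\leq C2^{ms}N(f)$. Since $s<1$, we can multiply by $2^{-m}$ and sum over $m$.
\end{proof}

\section{Lower bounds via scattering theory}\label{sec.e}

\subsection{A local form of Peller's theorem}

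Let $\Hil$ be the operator in $L^2(\bbR)$ with the kernel $\mathrm{p.v.}\,(\lambda-\mu)^{-1}$. For compactly supported $g\in L^2$, the commutator $[g,\Hil]$ is defined as a form on $L^2\cap L^\infty$. We use the classical results on Hankel operators due to Nehari, Fefferman, Hartman, Sarason, Peller and Semmes; see \cite[Chapters 1 and 6]{Pe}. If $[g,\Hil]$ is in $\calB$, $\Sch_\infty$ or $\Sch_p$, $0<p<\infty$, then $g$ is in $\BMO$, $\VMO$ or $B^{1/p}_{p,p}$, respectively. For $1<p<\infty$,
$$
\iint\frac{\abs{g(\lambda)-g(\mu)}^p}{\abs{\lambda-\mu}^2}d\lambda\,d\mu\leq C_p\norm{[g,\Hil]}_p^p.
$$
Below, $\lambda$ also denotes multiplication by the independent variable.

\begin{lemma}\label{lma.e1}
Let $J$ be a bounded open interval and $f\in L^2(J)$. Let $K$ be a bounded operator in $L^2(J)$ such that $[\lambda,K]$ has the integral kernel $f(\lambda)-f(\mu)$, and let $\psi\in C_0^\infty(J)$. If $K$ is in $\calB$, $\Sch_\infty$ or $\Sch_p$, then $\psi f$ is in $\BMO$, $\VMO$ or $B^{1/p}_{p,p}$, respectively. If $1<p<\infty$ and $J'$ is the middle half of $J$, then
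\begin{equation}
\iint_{J'\times J'}\frac{\abs{f(\lambda)-f(\mu)}^p}{\abs{\lambda-\mu}^2}d\lambda\,d\mu\leq C_p\norm{K}_p^p,
\label{e1}
\end{equation}
with $C_p$ independent of $J$.
\end{lemma}

\begin{proof}
After scaling and subtracting a constant, we may assume that $J=(0,1)$ and $\int_Jf=0$. Then $f=[\lambda,K]1$, so $\norm{f}_{L^2}\leq2\norm{K}$. Extend $f$ by zero. For $a,b\in L^\infty(J)$ put $a_t=e^{it\lambda}a$ and $b_t=e^{it\lambda}b$. On $J$, the forms of $K$ and $[f,\Hil]$ have the same commutator with $\lambda$. Hence $((K-[f,\Hil])a_t,b_t)$ does not depend on $t$. As $t\to\infty$, the operator $e^{-it\lambda}\Hil e^{it\lambda}$ converges strongly to a scalar, so $([f,\Hil]a_t,b_t)\to0$. It follows that
$$
([f,\Hil]a,b)=(Ka,b)-\lim_{t\to\infty}(Ka_t,b_t).
$$
Thus $K'=\1_J[f,\Hil]\1_J$ is bounded, and $K'=K$ if $K$ is compact. Next,
$$
[\psi f,\Hil]=\psi K'+f\psi\Hil\1_{\bbR\setminus J}+[\psi,\Hil]f.
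$$
The kernel of each of the last two terms is the product of $f$, in one of the variables, and a fixed $C^\infty$ function of that variable with values in $L^2(\bbR)$. Cut this function off outside a neighbourhood of $\overline J$ and expand it in a Fourier series. This writes the term as a sum of rank one operators with rapidly decaying norms. So its $\Sch_p$ quasinorm is at most $C\norm{f}_{L^2}\leq C\norm{K}$ for every $p>0$. Now apply the results quoted above to $g=\psi f$. For \eqref{e1}, take $\psi=1$ on $J'$.
\end{proof}

\subsection{Division by the scattering amplitude}

In the rest of this section $\rho>1$, $V\in\calV_\rho$, $G=\jap{x}^{-\rho/2}$, $f$ is admissible and $X=D(f)$ is bounded. Take $e,e'\in L^2(\bbS^{d-1})$ and an open interval $J\subset\Lambda$. Define $K_0$ in $L^2(J)$ by
$$
(K_0a,b)=(Xu,v),\qquad u=\calF_0^*(a\otimes e),\quad v=\calF_1^*(b\otimes e').
$$
The $L^2(\bbR^d)$-valued functions
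$\alpha(\mu)=G\Gamma_0(\mu)^*e$ and $\beta(\lambda)=G^{-1}V\Gamma_1(\lambda)^*e'$
are continuous. With $\tau(\lambda,\mu)=(\alpha(\mu),\beta(\lambda))$ we have $(Vu,v)=\iint\tau(\lambda,\mu)a(\mu)\overline{b(\lambda)}d\lambda\,d\mu$. For bounded $a$ and $b$, the definition \eqref{b0} gives
$$
(Xu,H_1v)-(XH_0u,v)=(Vu,\overline f(H_1)v)-(Vf(H_0)u,v).
$$
This means that $[\lambda,K_0]$ has the kernel $(f(\lambda)-f(\mu))\tau(\lambda,\mu)$.

To remove the factor $\tau$ we use Schur multipliers. A representation $m(\lambda,\mu)=\sum_ib_i(\lambda)a_i(\mu)$ on $J\times J$ defines the map $K\mapsto\sum_ib_iKa_i$. This map commutes with $[\lambda,\cdot]$ and multiplies integral kernels by $m$. Its norm is at most
\begin{align}
&\Bigl\lVert\sum\abs{a_i}^2\Bigr\rVert_{L^\infty}^{1/2}\Bigl\lVert\sum\abs{b_i}^2\Bigr\rVert_{L^\infty}^{1/2}
&&\text{on $\calB$, $\Sch_\infty$ and $\Sch_p$, $p\geq1$},
\label{e2}
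\\
&\Bigl(\sum\norm{a_i}_{L^\infty}^p\norm{b_i}_{L^\infty}^p\Bigr)^{1/p}
&&\text{on $\Sch_p$, $p<1$}.
\label{e3}
\end{align}
The first bound follows from the Cauchy--Schwarz inequality on $\calB$ and $\Sch_1$, and then from interpolation. The second follows from the triangle inequality for $\norm{\cdot}_p^p$. Both bounds dominate $\sup\abs{m}$. In particular, if $\tau_0=(\alpha_0,\beta_0)$ for some vectors $\alpha_0$, $\beta_0$, then on the classes in \eqref{e2} the norm of the multiplier $\tau-\tau_0$ is at most
\begin{equation}
\sup_J\norm{\alpha-\alpha_0}\sup_J\norm{\beta}+\norm{\alpha_0}\sup_J\norm{\beta-\beta_0}.
\label{e4}
\end{equation}

Suppose that $K_0$ lies in one of these classes $\mathfrak S$, and that the above bounds show the norm of $\tau-\tau_0$ on $\mathfrak S$ to be at most $\abs{\tau_0}/2$, where $\tau_0\neq0$. Let $\mathfrak m$ be the map associated with $1-\tau/\tau_0$. Then the Neumann series
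\begin{equation}
K=\tau_0^{-1}\sum_{k\geq0}\mathfrak m^k(K_0)
\quad\text{converges, and}\quad
\norm{K}_{\mathfrak S}\leq C\abs{\tau_0}^{-1}\norm{K_0}_{\mathfrak S}.
\label{e5}
\end{equation}
The commutator $[\lambda,K]$ has the kernel $f(\lambda)-f(\mu)$, so Lemma~\ref{lma.e1} applies to $K$.

\begin{proposition}\label{prp.e2}
Let $S(\lambda)\neq I$ on $\supp f$, and let $p\geq1$ or $p>d/\rho$. If $D(f)$ is in $\calB$, $\Sch_\infty$ or $\Sch_p$, then $f$ is in $\BMO$, $\VMO$ or $B^{1/p}_{p,p}$, respectively.
\end{proposition}

\begin{proof}
Let $\lambda_0\in\supp f$. By \eqref{b7} we can choose $e$, $e'$ with $\tau_0:=\tau(\lambda_0,\lambda_0)\neq0$. We show that the multiplier norm of $\tau-\tau_0$ tends to zero as $J$ shrinks to $\lambda_0$. The claim then follows from \eqref{e5}, Lemma~\ref{lma.e1} and a partition of unity. For the classes in \eqref{e2}, this is immediate from \eqref{e4} and the continuity of $\alpha$ and $\beta$.

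Let $d/\rho<p<1$, so that $\rho>d$. Put $\varphi^0(\mu)=\Gamma_0(\mu)^*e$ and $\varphi^1(\lambda)=\Gamma_1(\lambda)^*e'$. All the bounds below are uniform in $\lambda,\mu\in\Lambda$. The function $\varphi^0$ and each of its $x$-derivatives are bounded. Since $G\in L^2$ and $G\varphi^1\in L^2$, we have $V\varphi^1\in L^1\cap L^2$. The convolution kernel of $R_0(\lambda-i0)$ lies in $L^1+L^\infty$. So the equation
$\varphi^1=\Gamma_0(\lambda)^*e'-R_0(\lambda-i0)V\varphi^1$
gives $\sup_n\norm{\varphi^1}_{L^2(Q_n)}\leq C$.

Multiply $\varphi^0$ by a smooth cutoff near $Q_n$ and expand in a Fourier series. On $Q_n$ we get $\varphi^0(x,\mu)=\sum_{k\in\bbZ^d}a_{nk}(\mu)e^{ik\cdot x}$, with continuous $a_{nk}$ and $\abs{a_{nk}}\leq C_N\jap{k}^{-N}$ for all $N$. Hence
$$
\tau(\lambda,\mu)=\sum_{n,k}b_{nk}(\lambda)a_{nk}(\mu),
\qquad
b_{nk}(\lambda)=\int_{Q_n}V(x)e^{ik\cdot x}\overline{\varphi^1(x,\lambda)}dx,
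$$
where the $b_{nk}$ are continuous and $\abs{b_{nk}}\leq C\jap{n}^{-\rho}$. Write each term of $\tau-\tau_0$ as
$(b(\lambda)-b(\lambda_0))a(\mu)+b(\lambda_0)(a(\mu)-a(\lambda_0))$.
Since $\rho p>d$, the resulting bound \eqref{e3} tends to zero by dominated convergence.
\end{proof}

\subsection{Large angular momenta}

\begin{proposition}\label{prp.e3}
Let $d\geq2$, and let $V$ or $-V$ be at least $c\abs{x}^{-\rho}$ for large $\abs{x}$, with $c>0$. Then $S(\lambda)\neq I$ for all $\lambda\in\Lambda$. If $p>1$, $\kappa=d-1-(\rho-1)p\geq0$ and $D(f)\in\Sch_p$, then $N_{p,\kappa}(f)<\infty$.
\end{proposition}

\begin{proof}
Let $\varphi_n(\lambda)=\Gamma_0(\lambda)^*Y_n$, so that $(u,\varphi_n(\lambda))=u_n(\lambda)$. Use \eqref{b8} with $\phi=1$ on $\Lambda$, Fourier inversion and the Cauchy--Schwarz inequality. For $\sigma>1/2$ and $\lambda,\mu\in\Lambda$ this gives
\begin{equation}
\begin{split}
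\norm{\jap{x}^{-\sigma}\varphi_n(\lambda)}&\leq C\nu_n^{1/2-\sigma},
\\
\norm{\jap{x}^{-\sigma}(\varphi_n(\lambda)-\varphi_n(\mu))}&\leq C\nu_n^{1/2-\sigma}\eps(\nu_n\abs{\lambda-\mu}),
\end{split}
\label{e6}
\end{equation}
where $\eps(h)^2=\int\abs{e^{ith}-1}^2\jap{t}^{-2\sigma}dt\to0$ as $h\to0$.

Next, $\abs{\varphi_n(x,\lambda)}^2=\frac12\abs{x}^{2-d}\mathrm J_m(\sqrt\lambda\abs{x})^2\abs{Y_n(x/\abs{x})}^2$, where $\mathrm J_m$ is the Bessel function of order $m=\ell_n+d/2-1$. For large $m$, the Weber--Schafheitlin formula \cite[\S13.41]{Wa} gives
$$
\int_0^\infty\mathrm J_m(r)^2r^{1-\rho}dr
=\frac{\Gamma(\rho-1)\,\Gamma(m+1-\rho/2)}{2^{\rho-1}\Gamma(\rho/2)^2\,\Gamma(m+\rho/2)}\asymp m^{1-\rho}.
$$
The contribution of a bounded range of $r$ decays faster than any power of $m$, since $\abs{\mathrm J_m(r)}\leq(r/2)^m/\Gamma(m+1)$. So for large $n$ and all $\lambda\in\Lambda$,
\begin{equation}
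\Bigl\lvert\int V\abs{\varphi_n(\lambda)}^2dx\Bigr\rvert\geq c'\nu_n^{1-\rho},\qquad c'>0.
\label{e7}
\end{equation}

Take $e=e'=Y_n$. Then $\alpha=G\varphi_n$. For $1/2<\sigma<\rho/2$, the LAP and \eqref{e6} give
$$
\norm{\beta-G^{-1}V\varphi_n}=\norm{G^{-1}VR_1(\lambda-i0)V\varphi_n}\leq C\norm{\jap{x}^{\sigma-\rho}\varphi_n}=o(\nu_n^{(1-\rho)/2}).
$$
For $\lambda_0\in J$, put $\alpha_0=G\varphi_n(\lambda_0)$ and $\beta_0=G^{-1}V\varphi_n(\lambda_0)$, so that $\tau_0$ is the integral in \eqref{e7}. The above estimates give $n_0$ and $\delta>0$ such that \eqref{e4} is at most $\abs{\tau_0}/2$ whenever $n\geq n_0$ and $\abs{J}\leq\delta/\nu_n$. In particular $\tau(\lambda,\lambda)\neq0$ on $\overline J$, so $S(\lambda)\neq I$ on $\Lambda$.

Write $K_{n,J}$ for the corresponding operator $K_0$. By \eqref{e1}, \eqref{e5} and \eqref{e7},
\begin{equation}
\nu_n^{(1-\rho)p}\iint_{J'\times J'}\frac{\abs{f(\lambda)-f(\mu)}^p}{\abs{\lambda-\mu}^2}d\lambda\,d\mu\leq C\norm{K_{n,J}}_p^p.
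\label{e8}
\end{equation}
Put $h_n=\delta/(4\nu_n)$, and consider all intervals $J\subset\Lambda$ of length $4h_n$ with endpoints in $h_n\bbZ$. They form four families of disjoint intervals. The operator $K_{n,J}$ is the compression of $\calF_1X\calF_0^*$ to $L^2(J)\otimes Y_n$. Passing to a block diagonal part does not increase the $\Sch_p$ norm, so $\sum_{n,J}\norm{K_{n,J}}_p^p\leq4\norm{X}_p^p$. If $n_0$ is large, the closed squares $\overline{J'}\times\overline{J'}$ cover all pairs with $\abs{\lambda-\mu}\leq h_n$ and $f(\lambda)\neq f(\mu)$. Summing \eqref{e8}, we get
$$
\sum_{n\geq n_0}\nu_n^{(1-\rho)p}\int_0^{h_n}\norm{\Delta_hf}_{L^p}^p\frac{dh}{h^2}<\infty.
$$
By \eqref{b1}, $f\in L^p$. Interchanging the sum and the integral and using the first relation in \eqref{c2}, which holds for all $\kappa\geq0$, we obtain $N_{p,\kappa}(f)<\infty$.
\end{proof}

\section{Lower bounds via wave packets}\label{sec.f}

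Let $V$ be bounded, $f$ admissible and $X=D(f)$ bounded. Suppose that $u$, $v$, $Vu$ and $Vv$ lie in $C_0^\infty(\bbR^d)$, which is contained in $\Dom f(H_0)$. Substituting $f(H_1)=f(H_0)+X$ into $(f(H_1)H_1u,v)=(f(H_1)u,H_1v)$, we get for any real $\lambda$
\begin{equation}
(f(H_0)Vu,v)-(f(H_0)u,Vv)=(Xu,(H_1-\lambda)v)-(X(H_1-\lambda)u,v).
\label{f1}
\end{equation}

\subsection{The exponent $p=d/\rho$}

\begin{lemma}\label{lma.f1}
Let $\rho>0$, and let $f$ be admissible and nonzero in $L^2$. Then $D(f)\notin\Sch_{d/\rho}$ for some $V\in\calV_\rho$.
\end{lemma}

\begin{proof}
The convolution kernel of $f(H_0)$ is continuous and not identically zero. So there are unit vectors $u,v\in C_0^\infty$ with disjoint supports and $(f(H_0)u,v)\neq0$. Let $u^n$, $v^n$ be their translates by $An$, $n\in\bbZ^d$, with $A$ so large that all the supports are disjoint. Put $V=\jap{n}^{-\rho}$ on $\supp u^n$ and $V=0$ elsewhere.

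Suppose that $X\in\Sch_p$, $p=d/\rho$. Each of the families $\{u^n\}$, $\{v^n\}$, $\{H_1u^n\}$, $\{H_1v^n\}$ is bounded and orthogonal. By \eqref{f1}, the matrix $Z=\{\jap{n}^{-\rho}(f(H_0)u^n,v^m)\}_{m,n}$ lies in $\Sch_p$. Let $Z_N$ be its compression to the indices $N\leq\abs{n}<2N$. Then
$$
\norm{Z_N}_p\to0,\qquad\abs{\Tr Z_N}\geq cN^{d-\rho},\qquad\norm{Z_N}_2\leq CN^{d/2-\rho},
$$
the last bound by Bessel's inequality. If $p\geq1$, then $\norm{Z_N}_1\leq CN^{d(1-1/p)}\norm{Z_N}_p$. If $p<1$, then $\norm{Z_N}_1\leq\norm{Z_N}_p^{1-\gamma}\norm{Z_N}_2^\gamma$, where $\gamma=(\rho-d)/(\rho-d/2)\in(0,1)$. In both cases $\norm{Z_N}_1=o(N^{d-\rho})$, which contradicts the bound on the trace.
\end{proof}

\subsection{Coulomb shells}

A \emph{shell of size $r$} is a set $Q=\{r<\abs{x-x_Q}<4r\}$. We write $r=r_Q$.

\begin{lemma}\label{lma.f2}
Let $1<p<\infty$, $0<s<1$, $c\neq0$ and $c'>0$. Let $V$ be bounded, with $V(x)=c/\abs{x-x_Q}$ on each member $Q$ of a family of disjoint shells. Suppose that for all large $j$ the family contains at least $c'4^{j(sp-d)}$ shells of size $4^j$. If $f$ is admissible and $D(f)\in\Sch_p$, then $f\in B^s_{p,p}(\bbR)$.
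\end{lemma}

\begin{proof}
For $\varphi\in C_0^\infty$ supported in $1\leq\abs{x}\leq4$, put
$\varphi_{Q,\xi}(x)=r_Q^{-d/2}\varphi((x-x_Q)/r_Q)e^{i\xi\cdot x}$.
Since the shells are disjoint, Plancherel's theorem gives $\sum_Qr_Q^d\int\abs{(u,\varphi_{Q,\xi})}^2d\xi\leq C\norm{u}^2$. For any two such functions $\varphi$, $\psi$ it follows that
\begin{equation}
\sum_Qr_Q^d\int\abs{(X\varphi_{Q,\xi},\psi_{Q,\xi})}^pd\xi\leq C\norm{X}_p^p.
\label{f2}
\end{equation}
Indeed, the case $p=1$ follows from the singular value decomposition, the analogue for $p=\infty$ is trivial, and we interpolate.

Choose $\varphi,\psi\geq0$, positive exactly on $1<\abs{x}<2$ and on $9/4<\abs{x}<4$, respectively. The function
$$
m(w)=\int\bigl(\abs{x}^{-1}-\abs{x+w}^{-1}\bigr)\varphi(x)\psi(x+w)dx
$$
belongs to $C_0^\infty(\bbR^d)$ and is positive for $1/4<\abs{w}<3$. Let $g(\xi)=f(\abs{\xi}^2)$, let $\mathsf k$ be the convolution kernel of $f(H_0)$, and put
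$$
g_j(\xi)=\int\mathsf k(w)m(4^{-j}w)e^{-i\xi\cdot w}dw.
$$
Apply \eqref{f1} with $u=\varphi_{Q,\xi}$, $v=\psi_{Q,\xi}$, $\lambda=\abs{\xi}^2$ and $r_Q=4^j$. The left side equals $cr_Q^{-1}g_j(\xi)$. On the right side,
$$
r_Q(H_1-\abs{\xi}^2)\varphi_{Q,\xi}=\bigl(c\abs{x}^{-1}\varphi-2i\xi\cdot\nabla\varphi-r_Q^{-1}\Delta\varphi\bigr)_{Q,\xi},
$$
and likewise for $\psi$. For $\xi$ in a ball $B$, these are linear combinations of finitely many families as in \eqref{f2}, with bounded coefficients. Hence $\sum_j4^{jsp}\norm{g_j}_{L^p(B)}^p<\infty$.

The function $g_j$ is the convolution of $g$ with a fixed Schwartz function rescaled to width $4^{-j}$. If $B$ is large, it follows that $\abs{g_j(\xi)}\leq C_N(4^j\abs{\xi})^{-N}$ outside $B$, for all $N$. Thus $\sum_{j\geq0}4^{jsp}\norm{g_j}_{L^p(\bbR^d)}^p<\infty$.

Take a Littlewood--Paley partition of unity $\{\eta(4^{-j}w)\}$ with $\supp\eta\subset\{1/2\leq\abs{w}\leq5/2\}$. Since $\eta/m\in C_0^\infty$, the corresponding pieces of $g$ have $L^p$ norms at most $C\norm{g_j}_{L^p}$. The low frequency part of $g\in L^1$ is also in $L^p$, so $g\in B^s_{p,p}(\bbR^d)$. Finally, use the coordinates $\lambda=\abs{\xi}^2$, $\xi'=(\xi_2,\dots,\xi_d)$ in the half-space $\xi_1>0$. Besov classes are locally invariant under smooth cutoffs and diffeomorphisms. Hence $f(\lambda)\theta(\xi')\in B^s_{p,p}(\bbR^d)$ for a nonzero smooth $\theta$ supported near $0$. Taking differences in $\lambda$ only, we get $f\in B^s_{p,p}(\bbR)$.
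\end{proof}

\subsection{Approximate eigenfunctions}

\begin{lemma}\label{lma.f3}
Let $\lambda\in[1,2]$ and $r_0\geq1$. For all large $L$ there are a real function $V_L$ and a unit vector $\psi_L\in C_0^\infty$, both supported in $r_0\leq\abs{x}\leq L^2+1$, such that $\abs{V_L}\leq C_d/\abs{x}$, with $C_d$ depending only on $d$. As $L\to\infty$,
$$
\norm{(H_0+V_L-\lambda)\psi_L}=O(L^{-5/2}),\quad
\norm{V_L\psi_L}=O(L^{-1}),\quad
\norm{\jap{x}\psi_L}=O(L).
$$
\end{lemma}

\begin{proof}
Let $k=\sqrt\lambda$, $A(r)=(rL/(r^2+L^2))^2$ and $b=2A'/A$. Then $\abs{b}\leq4/r$ and $\abs{b'}\leq C/r^2$. Put
$$
a(r)=A(r)\exp\Bigl(\frac12\int_r^\infty b(t)\cos2kt\,dt\Bigr),\qquad w(r)=a(r)\sin kr.
$$
Integration by parts shows that $a\asymp A$ for $r\geq1$, uniformly in $L$. Since $a'/a=b\sin^2kr$, we have $-w''+qw=\lambda w$, where
$$
q=(b\sin^2kr)'+b^2\sin^4kr+kb\sin2kr,\qquad\abs{q}\leq C/r\quad(r\geq1).
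$$
Let $\theta\in C_0^\infty(r_0,L^2+1)$ equal $1$ on $[r_0+1,L^2]$, with derivatives bounded uniformly in $L$. With $r=\abs{x}$, put $V_L=q-(d-1)(d-3)/(4r^2)$ for $r_0\leq r\leq L^2+1$. Let $\psi_L$ be the normalisation of $r^{-(d-1)/2}\theta w$. In $L^2(\bbR_+)$ we have $\norm{\theta w}^2\asymp L$ and $\norm{r^{\pm1}\theta w}^2=O(L^{1\pm2})$. Also $w$ and $w'$ are $O(L^{-2})$ on $\supp\theta'$. The three estimates follow.
\end{proof}

\section{Putting it all together}\label{sec.g}

\begin{proof}[Proof of Theorem~\ref{thm.3}]
Part (i) follows from Proposition~\ref{prp.e2}.

In part (ii), let $\kappa=d-1-(\rho-1)p$. If $p>d/\rho$ and $\kappa\geq0$, we use Propositions~\ref{prp.c2} and \ref{prp.e3}. If $p>d/\rho$ and $\kappa<0$, we use part (i), since $S(\lambda)\neq I$ by Proposition~\ref{prp.e3}. If $p=d/\rho$, then $p>1$ and $\kappa=p-1$. So $D(f)\in\Sch_p$ forces $f=0$ a.e., by Proposition~\ref{prp.e3} and \eqref{b1}. The same then holds for all smaller $p$. Conversely, $D(f)=0$ if $f=0$ a.e., since the positive spectrum of $H_1$ is absolutely continuous.

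In part (iii), the sufficiency is Proposition~\ref{prp.d4}. The necessity is Lemma~\ref{lma.f2} with $s=d/p$ and the shells $4^j<\abs{x}<4^{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.1} and of Theorem~\ref{thm.2}(i)]
Part (i) of Theorem~\ref{thm.1} follows from Lemma~\ref{lma.f1}. In parts (iii) and (iv) we have $1<\rho<d$, and they follow from Proposition~\ref{prp.c2} and Theorem~\ref{thm.3}(ii).

For part (v) and for Theorem~\ref{thm.2}(i), the sufficiency is \eqref{a2} and \eqref{a1}. For the necessity, take $V=\eps G^2$ with $G=\jap{x}^{-\rho/2}$ and small $\eps>0$. The operator $GR_1G=(I+\eps GR_0G)^{-1}GR_0G$ is bounded at $\lambda+i0$, uniformly in small $\eps$ and $\lambda\in\Lambda$. So for a fixed $e\neq0$,
$$
(\Gamma_1(\lambda)V\Gamma_0(\lambda)^*e,e)=\eps\norm{G\Gamma_0(\lambda)^*e}^2+O(\eps^2)\neq0,\qquad\lambda\in\Lambda.
$$
Thus Theorem~\ref{thm.3}(i) applies.

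In part (ii), the sufficiency is Proposition~\ref{prp.d4}. For $\rho=1$, the necessity follows from Theorem~\ref{thm.3}(iii). Let $\rho<1$ and $L_j=4^{j/\rho}$. The regions $L_j<\abs{x}<2L_j$ are disjoint. For large $j$, the $j$th region contains at least $c'(L_j/4^j)^d=c'4^{j(sp-d)}$ disjoint shells of size $4^j$. Put $V=1/\abs{x-x_Q}$ on each of them and $V=0$ elsewhere. In the $j$th region $\abs{V}\leq4^{-j}=L_j^{-\rho}$, so $V\in\calV_\rho$. Now apply Lemma~\ref{lma.f2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.2}(ii), (iii)]
\emph{The potential.} Choose disjoint open intervals $E_n\subset(1,2)$, $n\geq1$, with centres $\lambda_n$. Apply Lemma~\ref{lma.f3} successively with $\lambda=\lambda_n$, with $r_0$ beyond the supports already constructed, and with $L=L_n=4^{N_n}$. Here $N_n\geq2^n$ is a large integer. Denote the resulting vectors by $\psi_n$, and let $V\in\calV_1$ be the sum of the resulting potentials. Put
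$$
I_n=\{\abs{\lambda-\lambda_n}\leq L_n^{-3/2}\}\subset E_n,\qquad I_n'=\{\abs{\lambda-\lambda_n}\leq L_n^{-2}\},
$$
$$
u^n=\1_{E_n\setminus I_n}(H_0)\psi_n,\qquad v^n=\1_{I_n'}(H_1)\psi_n.
$$
Both $\{u^n\}$ and $\{v^n\}$ are orthogonal families in the unit ball.

The vector $H_1\psi_n$ involves only the $n$th potential. So as $L_n\to\infty$, with the earlier choices fixed and regardless of the later ones,
$$
\norm{\psi_n-v^n}\leq L_n^2\norm{(H_1-\lambda_n)\psi_n}=O(L_n^{-1/2}),
\qquad
\norm{\1_{\bbR\setminus E_n}(H_0)\psi_n}=O(L_n^{-1}).
$$
By \eqref{b8} with $\sigma=0,1$ and the one-dimensional Sobolev inequality, $\norm{\Gamma_0(\lambda)\psi}^2\leq C\norm{\psi}\norm{\jap{x}\psi}$ for $\lambda\in[1,2]$. Hence $\norm{\1_{I_n}(H_0)\psi_n}^2=O(L_n^{-1/2})$. We can therefore choose the $N_n$ so that $\abs{(u^n,v^n)}\geq1/2$ for all $n$.

\emph{The functions.} Let $\theta\in C_0^\infty(-1,1)$ with $0\leq\theta\leq1$ and $\theta=1$ on $[-1/2,1/2]$. Put
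$$
f_n(\lambda)=\frac1{N_n}\sum_{i=3N_n}^{4N_n-1}\theta(2^i(\lambda-\lambda_n)).
$$
Then $0\leq f_n\leq1$, $\supp f_n\subset I_n$ and $f_n=1$ on $I_n'$. For $p>1$,
$$
h^{-1/p}\omega_p(\theta(2^i\cdot),h)\leq C\min\{(2^ih)^{1-1/p},(2^ih)^{-1/p}\}.
$$
Summing over $i$ and taking the norm in $L^p(dh/h)$, we get $\norm{f_n}_{B^{1/p}_{p,p}}\leq C_pN_n^{1/p-1}$. Since $N_n\geq2^n$, the functions
$$
f=\sum_nnf_n,\qquad g=\sum_n\frac{f_n}{\log(n+1)}
$$
belong to $B^{1/p}_{p,p}$ for every $p>1$. The supports of the $f_n$ are disjoint, so the second series converges uniformly and $g$ is continuous.

For $f$, the right side of \eqref{b0} at $u^n$, $v^n$ equals $n(u^n,v^n)$, so $D(f)$ is unbounded. For $g$ we get $\abs{(D(g)u^n,v^n)}\geq1/(2\log(n+1))$. This sequence lies in no $\ell^p$ with $p<\infty$, so $D(g)$ lies in no $\Sch_p$ with $p<\infty$. This proves (ii).

In (iii), the case $p\leq1$ is Lemma~\ref{lma.f1}. Let $p>1$. The condition $f\in B^{1/p}_{p,p}$ is necessary by Lemma~\ref{lma.f2} with $V=\min\{1,1/\abs{x}\}$, and it is not sufficient by (ii). For the last claim we may assume that $1/p<s<1$. Then $\calV_1\subset\calV_\rho$ with $\rho=1/(sp)<1$, and Proposition~\ref{prp.d4} applies.
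\end{proof}

\begin{thebibliography}{99}

\bibitem{AP}
A.~B.~Aleksandrov, V.~V.~Peller,
\emph{Functions of operators under perturbations of class $\Sch_p$,}
J. Funct. Anal. \textbf{258} (2010); arXiv:0908.3623.

\bibitem{Dy}
E.~M.~Dyn'kin,
\emph{Constructive characterization of S.~L.~Sobolev and O.~V.~Besov classes,}
Trudy Mat. Inst. Steklov \textbf{155} (1981), 41--76.

\bibitem{FP0}
R.~L.~Frank, A.~Pushnitski,
\emph{Trace class conditions for functions of Schr\"odinger operators,}
Comm. Math. Phys. \textbf{335} (2015); arXiv:1402.0763.

\bibitem{FP1}
R.~L.~Frank, A.~Pushnitski,
\emph{Kato smoothness and functions of perturbed self-adjoint operators,}
Adv. Math. \textbf{351} (2019); arXiv:1901.04731.

\bibitem{FP}
R.~L.~Frank, A.~Pushnitski,
\emph{Schatten class conditions for functions of Schr\"odinger operators,}
Ann. Henri Poincar\'e \textbf{20} (2019); arXiv:1901.05789.

\bibitem{JP}
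S.~Janson, J.~Peetre,
\emph{Paracommutators --- boundedness and Schatten--von Neumann properties,}
Trans. Amer. Math. Soc. \textbf{305} (1988), 467--504.

\bibitem{Lu}
D.~H.~Luecking,
\emph{Trace ideal criteria for Toeplitz operators,}
J. Funct. Anal. \textbf{73} (1987), 345--368.

\bibitem{NW}
J.~von Neumann, E.~Wigner,
\emph{\"Uber merkw\"urdige diskrete Eigenwerte,}
Phys. Z. \textbf{30} (1929), 465--467.

\bibitem{Pe}
V.~V.~Peller,
\emph{Hankel operators and their applications,} Springer, 2003.

\bibitem{PS}
D.~Potapov, F.~Sukochev,
\emph{Operator-Lipschitz functions in Schatten--von Neumann classes,}
Acta Math. \textbf{207} (2011), 375--389.

\bibitem{Pu1}
A.~Pushnitski,
\emph{Scattering matrix and functions of self-adjoint operators,}
arXiv:1008.1215.

\bibitem{Pu2}
A.~Pushnitski,
\emph{The spectral density of a difference of spectral projections,}
arXiv:1409.1728.

\bibitem{PY}
A.~Pushnitski, D.~Yafaev,
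\emph{Spectral theory of piecewise continuous functions of self-adjoint operators,}
arXiv:1209.3582.

\bibitem{RS}
R.~Rochberg, S.~Semmes,
\emph{Nearly weakly orthonormal sequences, singular value estimates, and Calder\'on--Zygmund operators,}
J. Funct. Anal. \textbf{86} (1989), 237--306.

\bibitem{Si}
B.~Simon,
\emph{Trace ideals and their applications,} 2nd ed., Amer. Math. Soc., 2005.

\bibitem{So}
A.~V.~Sobolev,
\emph{Functions of self-adjoint operators in ideals of compact operators,}
arXiv:1504.07261.

\bibitem{Tr}
H.~Triebel,
\emph{Theory of function spaces,} Birkh\"auser, 1983.

\bibitem{Wa}
G.~N.~Watson,
\emph{A treatise on the theory of Bessel functions,} 2nd ed., Cambridge Univ. Press, 1944.

\bibitem{Ya}
D.~R.~Yafaev,
\emph{Mathematical scattering theory. Analytic theory,} Amer. Math. Soc., 2010.

\end{thebibliography}

\end{document}
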